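# Existence and Prediction of Gaussian Fields with Geodesic Matérn and Fractional Brownian Covariances on Closed Surfaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** We ask when the Matérn and fractional Brownian models remain valid if Euclidean distance is replaced by the geodesic distance of a closed surface. For real analytic metrics, the answer depends on whether the surface contains a *cut rectangle*: two arcs such that every point of one is joined to every point of the other by several shortest paths. We first prove that some geodesic Matérn covariance is valid if and only if there is no cut rectangle. We then prove that, under nonnegative curvature or near a flat metric, the same condition characterizes the existence of a fractional Brownian field. Finally, we show that kriging with the geodesic Matérn model is asymptotically efficient under the Whittle–Matérn model. The condition holds for a dense set of metrics on every closed surface. In particular, there are tori, Klein bottles and nonround spheres that carry fractional Brownian fields, although no nonspherical ellipsoid does.

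## 1. Introduction

A Gaussian model for data on a curved surface requires a covariance that is positive definite on that surface. The most direct proposal is to insert the geodesic distance $\rho$ into a Euclidean model. This works on round spheres. Lévy (1959) constructed a Brownian motion indexed by the sphere, and Gneiting (2013) showed that the geodesic Matérn function is valid there for smoothness $\nu\le 1/2$.

On other manifolds the question is largely open. A fractional Brownian field of index $H>0$ is a centered Gaussian field with $E\{Z(x)-Z(y)\}^2=\rho(x,y)^{2H}$. Istas (2012) surveys the cases in which existence can be decided, and Venet (2016a) records the general problem as open. Feragen and Hauberg (2016) raise the related question of the scales at which geodesic exponential kernels are positive definite.

The known results for closed manifolds are mostly negative. Morozova and Chentsov (1968) and Venet (2016a) give obstructions for $H=1/2$, and the latter excludes nonsimply connected closed manifolds of dimension at least two. No index $H>0$ is possible on cylinders (Venet, 2016b) or on flat tori of dimension at least two (Zhou, 2026). In the other direction, Bilyk, Matzke and Nathe (2024) prove that $-\log\rho$ is conditionally positive definite on the round projective plane, and report numerical evidence for small positive powers. We know of no earlier example of a fractional Brownian field on a closed surface of nonconstant curvature. In applications, the geodesic Matérn model is usually replaced by the Whittle–Matérn model, defined through the Laplacian (Lindgren, Rue and Lindström, 2011; Borovitskiy et al., 2020).

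Our approach comes from Bevilacqua, Faouzi, Furrer and Porcu (2019). They write the spectral tail of a generalized Wendland covariance as a Matérn term, produced by the origin, plus an oscillating term, produced by the edge of the support. When the second term is of lower order, the model inherits the fixed domain behavior of the Matérn model. A function of geodesic distance also has a second singularity, located on the cut locus. We determine exactly when, on an analytic surface, this singularity is of lower order than the one at the origin for a sufficiently rough model. Gimperlein, Goffeng and Louca (2022) use the same splitting for the kernel $e^{-R\rho}$. They assume that the off-diagonal part is negligible, and note that this fails on tori and real projective spaces.

The results are as follows. On a closed analytic surface of any topology, a valid geodesic Matérn covariance exists if and only if there is no cut rectangle. If the curvature is nonnegative, or the metric is close to a flat one, this is also equivalent to the existence of a fractional Brownian field. Metrics without cut rectangles are dense in every conformal class. Hence Venet's topological obstruction disappears for small $H$, and Zhou's theorem is unstable under perturbation of the metric.

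Section 2 introduces the models and the tools. Section 3 measures the contribution of the cut locus. Sections 4 and 5 treat the Matérn and fractional Brownian models, and Section 6 treats prediction. Section 7 proves the density result and gives examples. Section 8 lists open questions.

## 2. Geodesic Matérn and fractional Brownian models

Let $M$ be a closed connected Riemannian surface with Gauss curvature $\kappa$, and put $D=\operatorname{diam}M+1$. The metric is real analytic unless it is called smooth. We write
$$\Delta=-\operatorname{div}\nabla,\qquad L=1+\Delta,\qquad \Lambda=L^{1/2},$$
and $\|u\|_s=\|\Lambda^su\|_{L^2}$ for the norm of the Sobolev space $H^s$. The integral operator with kernel $F(\rho(x,y))$ is denoted by $\mathcal K[F]$. Positive constants $c,C$ may change from line to line.

The Matérn correlation is $\mathcal M_\nu(r)=2^{1-\nu}r^\nu K_\nu(r)/\Gamma(\nu)$, with planar Fourier transform $4\pi\nu(1+|\xi|^2)^{-1-\nu}$. We put $\mathcal M_{\nu,\beta}(r)=\mathcal M_\nu(r/\beta)$, and call the model *valid* if $\mathcal M_{\nu,\beta}(\rho)$ is positive definite on $M$.

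A fractional Brownian field of index $H=\alpha/2$ exists if and only if $\sum c_ic_j\rho(x_i,x_j)^\alpha\le0$ whenever $\sum c_i=0$. We work with
$$k_\alpha(r)=(1-r^\alpha)/\alpha,\qquad k_0(r)=-\log r .$$
Away from $\xi=0$, the planar Fourier transform of $k_\alpha$ is $c_\alpha|\xi|^{-2-\alpha}$, where $c_\alpha=2^{1+\alpha}\pi\,\Gamma(1+\alpha/2)/\Gamma(1-\alpha/2)$.

Fix a smooth function $\chi$ on $[0,\infty)$ that equals one near zero and has sufficiently small support. The first lemma describes the contribution of the origin. It is a standard consequence of pseudodifferential calculus (Seeley, 1967; Zworski, 2012).

**Lemma 1.**

1. *The operators $\mathcal K[\chi k_\alpha]-c_\alpha\Lambda^{-2-\alpha}$ are bounded from $H^{-3/2}$ to $H^{3/2}$, uniformly in $\alpha\in[0,1/2]$.*
2. *For fixed $\nu,\beta>0$, the operator $\mathcal K[\chi\mathcal M_{\nu,\beta}]-4\pi\nu\beta^{-2\nu}\Lambda^{-2-2\nu}$ is pseudodifferential of order $-3-2\nu$.*
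3. *For fixed $\nu>0$ and all small $\beta$, we have $\langle\mathcal K[\chi\mathcal M_{\nu,\beta}]u,u\rangle\ge c\beta^2\|u\|_{-1-\nu}^2$, with $c$ independent of $\beta$.*

*Proof.* In a chart and an orthonormal frame, $\exp_x^{-1}y=\Theta(x,y)(y-x)$ near the diagonal, with $\Theta$ smooth and invertible. If the radial function $k$ has planar Fourier transform $\hat k$, then
$$h^{-2}k(\rho/h)=(2\pi h)^{-2}\int e^{i(y-x)\cdot\xi/h}\,\hat k(|\Theta^{-\top}\xi|)\,|\det\Theta|^{-1}d\xi .$$
On the diagonal, $|\Theta^{-\top}\xi|$ is the Riemannian norm of $\xi$ and $|\det\Theta|$ is the area density. So when $\hat k$ is a symbol, this kernel, cut off near the diagonal, defines a pseudodifferential operator with principal symbol $\hat k(|\xi|)$.

The functions $(1-\chi)k_\alpha$ form a bounded family of symbols of order one. For $|\xi|\ge1$, the transform of $\chi k_\alpha$ therefore differs from $c_\alpha|\xi|^{-2-\alpha}$ by a function that decays rapidly with all its derivatives, uniformly in $\alpha$. The power $\Lambda^{-s}$ has principal symbol $|\xi|^{-s}$, with bounds locally uniform in $s$. Taking $h=1$ gives Points 1 and 2.

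For Point 3, take $h=\beta$ and apply the semiclassical Gårding inequality to the elliptic symbol $4\pi\nu(1+|\xi|^2)^{-1-\nu}$. Then use $1+\beta^2\Delta\le L$. ∎

We next recall some geometry (Sakai, 1996). Let $\gamma_{x,\theta}$ be the unit speed geodesic from $x$ in direction $\theta$. It minimizes length up to the cut time $\tau=\tau(x,\theta)$, which is continuous in $(x,\theta)$. Let $J(r)=J(x,\theta,r)$ solve $J''+\kappa(\gamma_{x,\theta}(r))J=0$ with $J(0)=0$ and $J'(0)=1$. Then $J>0$ on $(0,\tau)$, and
$$\int_Mf=\int_0^{2\pi}\!\!\int_0^\tau f(\gamma_{x,\theta}(r))\,J(r)\,dr\,d\theta. \tag{1}$$
If $J(\tau)>0$, a second minimizing geodesic joins $x$ to $\gamma_{x,\theta}(\tau)$.

Let $\Sigma\subset M\times M$ be the set of pairs joined by exactly two minimizing geodesics, along neither of which the pair is conjugate. Near a point of $\Sigma$,
$$\rho=\min(d_1,d_2),\qquad \Sigma=\{d_1=d_2\}, \tag{2}$$
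where $d_1,d_2$ are the smooth lengths of the continuations of the two geodesics. Both partial gradients of $d_1-d_2$ are nonzero, and this description persists under small smooth changes of the metric.

An *arc* is a compact, regular, embedded analytic curve of positive length.

**Definition.** A *cut rectangle* is a product $\Gamma_1\times\Gamma_2$ of two arcs such that every $x\in\Gamma_1$ is joined to every $y\in\Gamma_2$ by at least two minimizing geodesics.

We call a set or a function *definable* if it is globally subanalytic. This class is closed under first order definitions and contains the analytic maps restricted to compact definable sets. Hence $\rho$, $\tau$, $\Sigma$ and the restriction of $J$ to $r\in[0,D]$ are definable; subanalytic methods were applied to the cut locus by Buchner (1977). We measure angles from a fixed definable, possibly discontinuous, orthonormal frame. The following facts can be found in van den Dries and Miller (1996) and Yomdin and Comte (2004).

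- **(S1)** A definable function is analytic off a closed definable set of lower dimension. A definable set of positive measure has interior points, and its boundary has lower dimension.
- **(S2)** In a definable family of sets, the number of connected components is bounded. In a definable family of functions of one variable, the number of intervals of monotonicity is bounded.
- **(S3)** A definable function of $R$ that tends to zero as $R\to\infty$ is $O(R^{-c})$ for some $c>0$.
- **(S4)** In a definable family of subsets of a cube in $\mathbb R^n$, each member of dimension less than $n$ is covered by $C\eta^{1-n}$ balls of radius $\eta$, for all $\eta\le 1$.

Applying (S2) along coordinate lines shows that a uniformly bounded definable family of functions $h$ on $M$ has uniformly bounded variation. In particular, for smooth $f$,
$$\Big|\int_Mh\,Lf\Big|\le C\|f\|_{C^1}. \tag{3}$$

**Lemma 2.** *Every cut rectangle contains a cut rectangle that lies in $\Sigma$. The two geodesics joining any pair of the smaller rectangle are transversal to both arcs.*

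*Proof.* Fix $x\in\Gamma_1$, parametrize $\Gamma_2$ by $y(t)$, and put $\ell(t)=\rho(x,y(t))$. By (S1), $\ell$ is differentiable at all but finitely many $t$. At such a $t$, the first variation formula, applied in both directions, gives $\langle v,y'(t)\rangle=\ell'(t)$ for the terminal velocity $v$ of every minimizing geodesic. So there are exactly two minimizing geodesics, and neither is tangent to $\Gamma_2$.

Their initial directions $\theta_\pm(t)$ are definable, hence differentiable at all but finitely many $t$. Differentiate $y(t)=\gamma_{x,\theta_\pm(t)}(\ell(t))$. The component of $y'$ normal to the geodesic has length $|J(x,\theta_\pm,\ell)\,\theta_\pm'|$, so $J\ne0$.

Thus the definable set $(\Gamma_1\times\Gamma_2)\setminus\Sigma$ has finite fibers over $\Gamma_1$, and some product of subarcs avoids it. On that product $d_1=d_2$. At each end, the two velocities are therefore distinct and have equal tangential components, so neither is tangent to the arc. ∎

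## 3. The contribution of the cut locus

We first show that a cut rectangle outweighs any power singularity at the origin. This extends the obstructions of Venet (2016b) and Zhou (2026) beyond flat surfaces.

**Theorem 1.** *Let $v$ be continuous on $[0,\infty)$ and $C^2$ on $(0,\infty)$, with $v'>0$. Suppose that $|v^{(j)}(r)|\le Cr^{a-j}$ for $j=0,1,2$, small $r$ and some $a\in(0,1)$. If $M$ has a cut rectangle, then no Gaussian field satisfies $E\{Z(x)-Z(y)\}^2=v(\rho(x,y))$.*

*Proof.* Suppose that such a field exists; we may take it centered. By Lemma 2, we may assume that the arcs are short and that (2) holds near the rectangle. The function $\phi=d_1-d_2$ vanishes on the rectangle. Choose unit normal fields $n_1,n_2$ along the arcs such that $b_1=\partial_{n_1}\phi>0$ and $b_2=-\partial_{n_2}\phi>0$.

Put $x^h=\exp_x(hn_1)$ and $y^h=\exp_y(hn_2)$. For a kernel $G$, let
$$\square_hG=G(x^h,y^h)-G(x^h,y)-G(x,y^h)+G(x,y).$$
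Since $\rho=(d_1+d_2-|\phi|)/2$, we have, uniformly on the rectangle,
$$\square_h\rho=\tfrac h2\,(b_1+b_2-|b_1-b_2|)+O(h^2).$$
Hence $\square_hv(\rho)=h\,v'(\rho)\min(b_1,b_2)+O(h^2)$. Define
$$U_h=\int_{\Gamma_1}\{Z(x^h)-Z(x)\}\,dx,\qquad V_h=\int_{\Gamma_2}\{Z(y^h)-Z(y)\}\,dy .$$
The covariance of the two integrands is $-\square_hv(\rho)/2$. So $|\operatorname{Cov}(U_h,V_h)|\ge ch$ for small $h$.

Now take two points of the same arc, at distance $t$. The covariance of their increments is always $O(h^a)$. For $t\ge4h$ it is $O(h^2t^{a-2})$, because the second derivatives of $v(\rho)$ are $O(\rho^{a-2})$ near the diagonal. Integration shows that $\operatorname{Var}U_h$ and $\operatorname{Var}V_h$ are $O(h^{1+a})$. The Cauchy–Schwarz inequality gives $ch\le Ch^{1+a}$, which is false for small $h$. ∎

The converse is the central step. We show that two successive jumps to the cut locus produce an absolutely continuous law, and deduce a gain of derivatives. Iteration of singular measures for this purpose is due to Ricci and Stein (1988) and Christ, Nagel, Stein and Wainger (1999). Here the curves branch and end at conjugate points, and the next lemma supplies the uniformity needed to handle this.

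**Lemma 3.** *Let $U\subset\mathbb R^4$ be a box and $N=M\times[0,D]^2$. For $x\in M$, let $\Psi_x:U\to N$ and $\omega_x:U\to[0,C]$ be definable families. Suppose that the image $m_x$ of $\omega_x\,du$ under $\Psi_x$ is absolutely continuous for every $x$, and weakly continuous in $x$. Then the densities $p_x$ can be chosen to form a definable family, and*
$$\sup_xm_x\{p_x>R\}\le CR^{-c},\qquad R\ge1 .$$

*Proof.* Let $U_x$ be the open set on which $\Psi_x$ is $C^1$ with nonzero Jacobian. The critical values form a null set, so (S1) and absolute continuity imply that $\omega_x=0$ almost everywhere off $U_x$. By the area formula,
$$p_x(z)=\sum_{u\in U_x,\ \Psi_x(u)=z}\frac{\omega_x(u)}{|\operatorname{Jac}\Psi_x(u)|}. \tag{4}$$
The number of terms is bounded by (S2), so $p$ is definable.

Put $E_{x,R}=\{p_x>R\}$. This set has volume at most $C/R$, so it lies within distance $CR^{-1/4}$ of $\partial E_{x,R}\cup\partial N$. By (S4), for each small $\eta>0$ and all large $R$, it is covered by $C\eta^{-3}$ closed balls of radius $2\eta$.

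Suppose that $m_{x_k}(E_{x_k,R_k})\ge a>0$, with $R_k\to\infty$ and $x_k\to x$. For fixed $\eta$, pass to a subsequence along which the centers of the balls converge. By weak continuity, $m_x$ gives mass at least $a$ to a union of $C\eta^{-3}$ closed balls of radius $3\eta$. This union has volume $O(\eta)$. As $\eta$ is arbitrary, this contradicts the absolute continuity of $m_x$. Hence $\sup_xm_x(E_{x,R})\to0$.

To obtain a rate, consider the uniformly bounded definable sets
$$G_{x,R}=\{(u,t):0<t<\omega_x(u),\ \Psi_x(u)\in E_{x,R}\}\subset\mathbb R^5 ,$$
whose volumes are $m_x(E_{x,R})$. Let $\delta(R)$ be the supremum, over $x$, of the radii of balls contained in $G_{x,R}$, taken to be zero if there are none. It is definable and tends to zero, so $\delta(R)\le CR^{-c}$ by (S3). Each $G_{x,R}$ lies within distance $\delta(R)$ of its boundary. By (S4), its volume is at most $CR^{-c}$. ∎

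**Theorem 2.** *Suppose that $M$ has no cut rectangle. There are $\varepsilon\in(0,1/2]$ and $C$ such that, for every $F\in C^3[0,D]$ vanishing near zero,*
$$\|\mathcal K[F]u\|_{1+\varepsilon}\le C\,\|F'''\|_{L^1}\,\|u\|_{-1-\varepsilon}. \tag{5}$$

*Proof.* Put $F_s(r)=(r-s)_+^2/2$. Since $F=\int_0^DF'''(s)F_s\,ds$, it suffices to bound $A=\mathcal K[F_s]$ uniformly in $s\in[0,D]$.

*Step 1: a representation.* For Lipschitz $f$, put $Qf(x)=\langle F_s(\rho(x,\cdot)),f\rangle_{H^1}$. For smooth $f$ this equals $ALf(x)$. By (1) and integration by parts in $r$,
$$Qf(x)=\int_0^{2\pi}\!\!\int_0^Dw_s(x,\theta,r)\,f(Y(x,\theta,r))\,dr\,d\theta, \tag{6}$$
where $Y(x,\theta,r)=\gamma_{x,\theta}(\min(r,\tau))$ and
$$w_s=\begin{cases}F_sJ-(F_s'J)', & r<\tau,\\[2pt] F_s'(\tau)J(\tau)/(D-\tau), & r\ge\tau.\end{cases}$$
Let $W=1$ for $r<\tau$ and $W=J(\tau)$ for $r\ge\tau$. All these functions are bounded and definable, jointly with $s$, and $|w_s|\le CW$.

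For $u=(\theta,r,\theta',r')$, put $y=Y(x,\theta,r)$ and $z=Y(y,\theta',r')$, and define
$$\Psi_x(u)=(z,r,r'),\qquad \omega_x(u)=W(x,\theta,r)\,W(y,\theta',r').$$
The image measure $m_x$ does not depend on the choice of frames. It is weakly continuous in $x$ by dominated convergence, applied to one jump at a time, since $Y$ is continuous and $W$ is continuous off $\{r=\tau\}$.

*Step 2: each $m_x$ is absolutely continuous.* Suppose not. By (S1), there is an open box on which $\omega_x>0$, all the functions above are analytic, and the Jacobian of $\Psi_x$ vanishes. We may assume that $r-\tau(x,\theta)$ and $r'-\tau(y,\theta')$ have constant nonzero signs on the box.

Fix $(r,r')$. The components of $\partial_\theta y$ and $\partial_{\theta'}z$ normal to the respective geodesics are values of $J$, and these are nonzero because $\omega_x>0$. So $\theta\mapsto y$ is an immersion and $(\theta,\theta')\mapsto z$ has rank exactly one. By the constant rank theorem, $z$ locally takes its values in one arc, along which it moves with $\theta'$. We obtain arcs $\Gamma_1,\Gamma_2$ such that every $(y,z)\in\Gamma_1\times\Gamma_2$ arises from a point of the box.

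If $r'<\tau(y,\theta')$, then $\rho$ is smooth near $\Gamma_1\times\Gamma_2$ and equals $r'$ on it. The geodesic from a given $y$ to any $z\in\Gamma_2$ is then orthogonal to $\Gamma_1$. This leaves only two possible points $z$, which is absurd.

If $r'>\tau(y,\theta')$, then $z$ is a cut point of $y$ with $J(\tau)>0$, so it is reached by a second minimizing geodesic. Then $\Gamma_1\times\Gamma_2$ is a cut rectangle, contrary to the hypothesis.

*Step 3: a bound for $Q^2$.* Lemma 3 now applies. Replacing $\omega_x$ in (4) by $w_s(x,\theta,r)w_s(y,\theta',r')$ gives a definable family $p_{x,s}$ with $|p_{x,s}|\le Cp_x$. By (6),
$$Q^2f(x)=\int_Nf(z)\,p_{x,s}(z,r,r')\,dz\,dr\,dr' .$$
Let $f=Lf_1$ with $f_1$ smooth. Use Lemma 3 on $\{p_x>R\}$. On the complement, apply (3) to $R^{-1}p_{x,s}1_{\{p_x\le R\}}$ for each $(r,r')$. This yields
$$\|Q^2f\|_\infty\le CR^{-c}\|f\|_\infty+CR\,\|f_1\|_{C^1}. \tag{7}$$

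*Step 4: passage to Sobolev norms.* Put $\Pi_t=(tL)^2e^{-tL}$. For $t\le1$, the standard heat kernel bounds show that $\Pi_t$ and $tLe^{-tL}$ are uniformly bounded on $L^\infty$, and that $\|e^{-tL}v\|_{C^1}\le Ct^{-1/2}\|v\|_\infty$.

Apply (7) with $f=L^{-1}\Pi_tv$, $f_1=t^2e^{-tL}v$ and $R=t^{-1/4}$. The operator $S_t=\Pi_tQ^2L^{-1}\Pi_t$ then has norm at most $Ct^{1+b}$ on $L^\infty$, for some $b\in(0,1/4]$.

For smooth $u$ and $v$, the definition of $Q$ gives
$$\langle Au,Av\rangle_{H^1}=\langle u,QAv\rangle=\langle u,Q^2L^{-1}v\rangle .$$
Hence $\langle u,S_tv\rangle=\langle A\Pi_tu,A\Pi_tv\rangle_{H^1}$, and $S_t$ is symmetric. By duality and the Riesz–Thorin theorem, its norm on $L^2$ is also at most $Ct^{1+b}$. Therefore
$$\|A\Pi_t\|_{L^2\to H^1}\le Ct^{(1+b)/2},\qquad t\le1 .$$
For $t\ge1$ this norm decays exponentially, since the kernel of $A$ is Lipschitz.

Take $\varepsilon=b/4$ and use the identity
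$$L^{1/2+\varepsilon}=\frac1{\Gamma(3/2-\varepsilon)}\int_0^\infty t^{-1/2-\varepsilon}\,\Pi_t\,\frac{dt}t .$$
It shows that $A$ is bounded from $H^{-1-2\varepsilon}$ to $H^1$. By symmetry, $A$ is also bounded from $H^{-1}$ to $H^{1+2\varepsilon}$. Interpolation gives (5). ∎

## 4. Validity of the geodesic Matérn model

We can now compare the two singularities. No assumption on curvature or topology is needed.

**Theorem 3.** *For a closed analytic surface $M$, the following are equivalent.*

1. *$M$ has no cut rectangle.*
2. *The geodesic Matérn model is valid for at least one pair $(\nu,\beta)$.*
3. *There is $\varepsilon>0$ such that, for every $\nu\in(0,\varepsilon)$ and every sufficiently small $\beta$, the kernel $\mathcal M_{\nu,\beta}(\rho)$ is strictly positive definite.*

*If these conditions hold, $\varepsilon$ may be taken from Theorem 2. For $(\nu,\beta)$ as in Point 3, the form $\langle\mathcal K[\mathcal M_{\nu,\beta}]u,u\rangle$ is then equivalent to $\|u\|^2_{-1-\nu}$.*

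*Proof.* Point 3 implies Point 2. Point 2 implies Point 1 by Theorem 1, applied to $v=2(1-\mathcal M_{\nu,\beta})$ with $a=\min(\nu,1/2)$.

Assume Point 1 and let $\nu<\varepsilon$. The third derivative of $(1-\chi)\mathcal M_{\nu,\beta}$ is $O(e^{-c/\beta})$ as $\beta\to0$. Lemma 1 and Theorem 2 give
$$\langle\mathcal K[\mathcal M_{\nu,\beta}]u,u\rangle\ge\big(c\beta^2-Ce^{-c/\beta}\big)\|u\|_{-1-\nu}^2 ,$$
and the constant is positive for small $\beta$. The same two results give the upper bound.

Finally, take $u=e^{-t\Delta}\sum c_i\delta_{x_i}$ and let $t\to0$. The kernel is continuous, and Dirac masses at distinct points are linearly independent in $H^{-1-\nu}$. Strict positive definiteness follows. ∎

## 5. Existence of fractional Brownian fields

The fractional Brownian model has no range parameter with which to suppress the cut locus. We obtain positivity from the limit $\alpha=0$ instead.

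For a smooth metric and smooth $f$, formula (1) gives
$$\mathcal K[k_0]\Delta f(x)=-\int_0^{2\pi}\!\!\int_0^\tau\frac Jr\,\partial_rf\,dr\,d\theta .$$
Integrating by parts in $r$, we find
$$\frac1{2\pi}\mathcal K[k_0]\Delta f=f-Pf, \tag{8}$$
where
$$Pf(x)=\frac1{2\pi}\int_0^{2\pi}\Big\{\frac{J(\tau)}\tau f(\gamma_{x,\theta}(\tau))+\int_0^\tau q(r)f(\gamma_{x,\theta}(r))\,dr\Big\}d\theta$$
and
$$q(r)=-\Big(\frac Jr\Big)'=\frac1{r^2}\int_0^rs\,\kappa(\gamma_{x,\theta}(s))\,J(s)\,ds .$$
The operator $P$ preserves $C(M)$, and $P1=1$. If $\kappa\ge0$, it is a Markov operator; this is a form of the Laplacian comparison theorem. The next lemma uses Doeblin's minorization argument. We write $\operatorname{osc}f=\max f-\min f$.

**Lemma 4.** *Every flat metric on $M$ has a $C^\infty$ neighborhood with the following property. If a smooth metric lies in that neighborhood, or if it has $\kappa\ge0$, then there are $n\ge1$ and $\vartheta<1$ such that*
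$$\operatorname{osc}(P^nf)\le\vartheta\operatorname{osc}f,\qquad f\in C(M). \tag{9}$$

*Proof.* Suppose first that $\kappa\ge0$ and $\kappa\not\equiv0$. Then $J$ is concave on $[0,\tau]$, so $J(s)\ge sJ(r)/r$ for $s\le r$. The absolutely continuous part of $P(x,\cdot)$ has density
$$\frac{q(r)}{2\pi J(r)}\ge\frac1{2\pi r^3}\int_0^rs^2\kappa(\gamma_{x,\theta}(s))\,ds .$$
Choose a ball $B$ such that $\kappa$ has a positive lower bound on the concentric ball of twice the radius. On $B$ this density has a positive lower bound independent of $x$. Hence (9) holds with $n=1$.

Now start from a flat metric. Write $\Sigma_x=\{y:(x,y)\in\Sigma\}$. All but finitely many directions at $x$ lead to a cut point in $\Sigma_x$. Given $x$, pick $y\in\Sigma_x$. We claim that there is $z\in\Sigma_y$ such that $\Sigma_z$ and $\Sigma_x$ cross transversally at $y$.

By (2), the two geodesics from $y$ to $z$ start in directions that are mirror images in the line $T_y\Sigma_z$. If this line were always $T_y\Sigma_x$, directions approaching it would give pairs of minimizing geodesics meeting at arbitrarily small angles. This is impossible on a closed flat surface, and the claim follows.

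Let $P_c\ge0$ be the part of $P$ carried by the cut locus. Near $(x,y)$, the measure $P_c(x',\cdot)$ dominates a fixed multiple of arc length on $\Sigma_{x'}$, and the same holds near $(y,z)$. By transversality, the projection
$$\{(y',z'):y'\in\Sigma_{x'},\ z'\in\Sigma_{y'}\}\ni(y',z')\mapsto z'$$
is a local diffeomorphism near $(y,z)$. So $P_c^2(x',\cdot)$ dominates a fixed multiple of area near $z$, for all $x'$ near $x$. The same is true with $x$ and $z$ interchanged. By (2) and the inverse function theorem, these bounds are uniform over metrics close to the flat one.

By compactness, there are $c,r_0>0$ such that $P_c^4(x,\cdot)$ dominates $c$ times area on $B(x,r_0)$, for all $x$ and all nearby metrics. Since $M$ is connected, some fixed power $P_c^n(x,\cdot)$ dominates $c'$ times area on all of $M$.

Let $\eta$ be the norm of $P-P_c$ on $C(M)$. It tends to zero with $\sup|\kappa|$, and $P_c1\le1+\eta$. Subtracting the common part of the measures $P_c^n(x,\cdot)$ gives
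$$\operatorname{osc}(P^nf)\le\big\{(1+\eta)^n-c'\operatorname{area}(M)+C_n\eta\big\}\operatorname{osc}f .$$
The constant is less than one when $\eta$ is small. ∎

To pass from (9) to an energy estimate, we use the principle of Lax (1954) on symmetrizable operators.

**Theorem 4.** *Let $M$ be a closed analytic surface that has $\kappa\ge0$, or whose metric lies in one of the neighborhoods of Lemma 4. Then $M$ carries a fractional Brownian field of some index $H>0$ if and only if it has no cut rectangle. In that case such a field exists for all sufficiently small $H$.*

*Proof.* Necessity follows from Theorem 1 with $v(r)=r^{2H}$.

Assume that there is no cut rectangle, and put $\mathcal K_\alpha=\mathcal K[k_\alpha]$. The functions $(1-\chi)k_\alpha$, $0\le\alpha\le1/2$, are bounded in $C^3[0,D]$. By Lemma 1 and Theorem 2,
$$\Lambda^{1+\alpha/2}\mathcal K_\alpha\Lambda^{1+\alpha/2}=c_\alpha I+R_\alpha,\qquad\sup_{0\le\alpha\le\varepsilon}\|R_\alpha\|_{H^{-\varepsilon/2}\to H^{\varepsilon/2}}<\infty. \tag{10}$$

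*The case $\alpha=0$.* By (10), the operator $I-(2\pi)^{-1}\mathcal K_0\Delta$ is bounded on $H^1$. By (8) and approximation with $e^{-t\Delta}f$, it agrees with $P$ on $H^1\cap C(M)$. It is self-adjoint on $H^1/\mathbb R$ for the inner product $\mathcal E(f,f')=\int\nabla f\cdot\nabla f'$, because $\mathcal K_0$ is symmetric.

For smooth $f$ and every $j\ge1$, (9) gives
$$\mathcal E(P^{2nj}f,f)=\int(P^{2nj}f)\,\Delta f\le\vartheta^{2j}\operatorname{osc}f\;\|\Delta f\|_{L^1}.$$
So the spectral measure of $f$ is supported in $[-\vartheta^{1/n},\vartheta^{1/n}]$. Every smooth $u$ of mean zero equals $\Delta f$ for some smooth $f$. Therefore
$$\langle\mathcal K_0u,u\rangle=2\pi\,\mathcal E(f-Pf,f)\ge2\pi(1-\vartheta^{1/n})\,\mathcal E(f,f)\ge c\|u\|_{-1}^2. \tag{11}$$

*Small $\alpha>0$.* In an eigenbasis of $\Delta$, each matrix entry of $R_\alpha$ tends to the corresponding entry of $R_0$ as $\alpha\to0$, by dominated convergence. By (10), truncation to finitely many eigenfunctions approximates $R_\alpha$ in the $L^2$ operator norm, uniformly in $\alpha$. Hence $c_\alpha I+R_\alpha\to c_0I+R_0$ in that norm.

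By (11), the limit is bounded below by a positive constant on the functions of mean zero, a space that $\Lambda$ preserves. So for all small $\alpha>0$ and all smooth $u$ of mean zero,
$$-\iint\rho(x,y)^\alpha u(x)u(y)\,dx\,dy=\alpha\langle\mathcal K_\alpha u,u\rangle\ge c\alpha\|u\|^2_{-1-\alpha/2}.$$
Take $u=e^{-t\Delta}\sum c_i\delta_{x_i}$ with $\sum c_i=0$, and let $t\to0$. ∎

**Remark.** By Schoenberg's theorem, for these values of $\alpha$ the powered exponential kernel $\exp\{-(\rho/\beta)^\alpha\}$ is positive definite for every $\beta>0$.

## 6. Prediction using the geodesic Matérn model

Let $M$ have no cut rectangle, and take $\nu$ and $\beta_1$ as in Point 3 of Theorem 3. Model 1 has covariance $\sigma_1^2\mathcal M_{\nu,\beta_1}(\rho)$. Model 0 is the Whittle–Matérn model with covariance operator $4\pi\nu\sigma_0^2\beta_0^2(1+\beta_0^2\Delta)^{-1-\nu}$, for arbitrary $\sigma_0,\beta_0>0$.

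Let $x_1,x_2,\dots$ be distinct and dense in $M$, and let $x_0$ be a further point. Denote by $\widehat Z_n^{(i)}$ the best linear predictor of $Z(x_0)$ from the first $n$ observations under Model $i$. The proof below is the compactness argument of Stein (1993) and Kirchner and Bolin (2022).

**Theorem 5.** *As $n\to\infty$,*
$$\frac{\operatorname{Var}_0[\widehat Z_n^{(1)}-Z(x_0)]}{\operatorname{Var}_0[\widehat Z_n^{(0)}-Z(x_0)]}\to1,\qquad
\frac{\operatorname{Var}_1[\widehat Z_n^{(1)}-Z(x_0)]}{\operatorname{Var}_0[\widehat Z_n^{(1)}-Z(x_0)]}\to a:=\frac{\sigma_1^2\beta_1^{-2\nu}}{\sigma_0^2\beta_0^{-2\nu}} .$$

*Proof.* Both covariance forms $q_0,q_1$ are equivalent to $\|\cdot\|_{-1-\nu}^2$. By Lemma 1, Theorem 2 and $\nu<\varepsilon$, the form $q_1-aq_0$ is compact on $H^{-1-\nu}$.

The prediction error under Model $i$ corresponds to an element $e_n^{(i)}$ that is $q_i$-orthogonal to $\delta_{x_1},\dots,\delta_{x_n}$. The whole sequence of these masses spans a dense subspace, because functions in $H^{1+\nu}$ are continuous. So the normalized errors tend weakly to zero, and $q_1(e_n^{(i)})/q_0(e_n^{(i)})\to a$ for $i=0,1$. This gives the second limit. The first follows from
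$$q_0(e_n^{(0)})\le q_0(e_n^{(1)})\sim q_1(e_n^{(1)})/a\le q_1(e_n^{(0)})/a\sim q_0(e_n^{(0)}). \qquad∎$$

## 7. Examples and illustrations

We now show that cut rectangles are exceptional. By uniformization, every smooth metric on $M$ has the form $e^{2\varphi}g_0$, where $g_0$ has constant curvature and is therefore analytic.

Let $\Delta_0$ be the Laplacian of $g_0$, and let $X=e^{-\Delta_0}L^2$, with the Hilbert norm carried over from $L^2$. This space embeds continuously and densely in $C^\infty(M)$. Its elements satisfy $\|\Delta_0^k\varphi\|_{L^2}\le k!\,\|\varphi\|_X$, so they are analytic (Kotake and Narasimhan, 1962).

**Theorem 6.** *The set of $\varphi\in X$ for which $e^{2\varphi}g_0$ has a cut rectangle is meager. In particular, analytic metrics without cut rectangles are $C^\infty$ dense in every conformal class.*

*Proof.* Call a *configuration* the following data: a function $\varphi\in X$, points $x_1,\dots,x_5$ and $y_1,\dots,y_5$, and, for each $(i,j)$, two nonconstant geodesics $\gamma_{ij}^\pm$ of $e^{2\varphi}g_0$ from $x_i$ to $y_j$, along which the endpoints are not conjugate. By the implicit function theorem, configurations form a separable smooth Hilbert manifold, locally parametrized by $X\times M^{10}$.

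Let $G$ be the map to $\mathbb R^{25}$ whose entries are the differences of the lengths of $\gamma_{ij}^+$ and $\gamma_{ij}^-$. Geodesics are critical points of length, so
$$D_\varphi G_{ij}(\psi)=\int_{\gamma_{ij}^+}\psi\,ds-\int_{\gamma_{ij}^-}\psi\,ds .$$
Let $\mathcal Z$ be the set of configurations at which $G=0$ and $D_\varphi G$ is onto. It is a submanifold of codimension 25, and its projection to $X$ is a Fredholm map of index $20-25<0$. By the Sard–Smale theorem (Smale, 1965), the critical values of this projection form a meager set. As the index is negative, the whole image is meager.

It remains to show that a cut rectangle produces a point of $\mathcal Z$. By Lemma 2, we may take the rectangle small and contained in $\Sigma$. The two families $\gamma^\pm(x,y)$ of minimizing geodesics are then $C^1$ close to two fixed geodesics that meet only at their endpoints. In particular, the middle third of every $\gamma^+$ avoids every $\gamma^-$.

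Two members of the family $\gamma^+$ either meet in finitely many points or share a segment. In the second case they lie on one geodesic, with parameters differing by a small shift. Transversality to $\Gamma_1$ forces the shift to vanish. Both members end at the cut time, so they coincide.

Choose five distinct points on each arc. Then $G=0$, and each $\gamma_{ij}^+$ has a point that lies on none of the other 49 geodesics. Bump functions at these points, approximated by elements of $X$, show that $D_\varphi G$ is onto.

Density follows from Baire's theorem. ∎

Combining Theorems 3, 4 and 6 gives the examples announced in Section 1.

**Corollary.**

1. *On every closed surface, the metrics that admit a valid geodesic Matérn model are $C^\infty$ dense.*
2. *The metrics that carry a fractional Brownian field are $C^\infty$ dense among the metrics of positive curvature, and in a neighborhood of every flat metric.*
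3. *The sphere, the projective plane, the torus and the Klein bottle all have metrics of nonconstant curvature that carry a fractional Brownian field.*

The most familiar surfaces turn out to be among the exceptions.

*Ellipsoids.* Consider an ellipsoid with semi-axes $a_1\ge a_2\ge a_3$, where $a_1>a_3$. Let $\Gamma$ be its section by the plane of the first two axes. The points $(0,\pm a_2,0)$ are joined by a half ellipse with semi-axes $a_2,a_3$, which is shorter than either half of $\Gamma$. So for $x$ and $y$ on short arcs of $\Gamma$ around these points, a minimizing geodesic leaves the plane. Its mirror image is a second one, and the arcs form a cut rectangle. Thus no nonspherical ellipsoid, including the reference ellipsoid of geodesy, admits a geodesic Matérn model or a fractional Brownian field of any smoothness. Arbitrarily small perturbations of its metric admit both.

*Flat tori and orientable hyperbolic surfaces.* Take $(x,y)\in\Sigma$. In the universal cover, a lift $\tilde x$ is equidistant from $\tilde y$ and $T\tilde y$, where $T$ is a nontrivial deck transformation. Let $S$ be the reflection that interchanges $\tilde y$ and $T\tilde y$. Its axis $\ell_1$ contains $\tilde x$. The isometry $ST$ reverses orientation and fixes $\tilde y$, so it is the reflection in a line $\ell_2$ through $\tilde y$. Every $x'\in\ell_1$ is then equidistant from $y'$ and $Ty'$, for all $y'\in\ell_2$. By (2), short arcs of $\ell_1$ and $\ell_2$ project to a cut rectangle. This recovers the two-dimensional case of Zhou (2026) and extends it to all closed orientable hyperbolic surfaces.

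## 8. Concluding remarks

On a closed analytic surface, the existence of a valid geodesic Matérn model is decided by one geometric condition, which most metrics satisfy. When it holds, the cut locus plays the role that the edge of the support plays for generalized Wendland covariances: it changes the covariance by a term of lower order, and does not affect fixed domain prediction.

Three questions are not settled here. First, the exponent $\varepsilon$ comes from (S3) and is not explicit, so we do not identify the largest admissible smoothness on a given surface. Second, the characterization uses analyticity, and for smooth metrics a quantitative substitute for the absence of cut rectangles seems necessary. Third, we do not know whether a surface of negative Euler characteristic can carry a fractional Brownian field. By the proof of Theorem 4, it would suffice to find an analytic metric without cut rectangles for which the logarithmic kernel satisfies the lower bound (11).

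## References

Bevilacqua, M., Faouzi, T., Furrer, R. and Porcu, E. (2019). Estimation and prediction using generalized Wendland covariance functions under fixed domain asymptotics. *Ann. Statist.* **47**, 828–856.

Bilyk, D., Matzke, R. W. and Nathe, J. (2024). Geodesic distance Riesz energy on projective spaces. arXiv:2409.16508.

Borovitskiy, V., Terenin, A., Mostowsky, P. and Deisenroth, M. P. (2020). Matérn Gaussian processes on Riemannian manifolds. arXiv:2006.10160.

Buchner, M. A. (1977). Simplicial structure of the real analytic cut locus. *Proc. Amer. Math. Soc.* **64**, 118–121.

Christ, M., Nagel, A., Stein, E. M. and Wainger, S. (1999). Singular and maximal Radon transforms: analysis and geometry. *Ann. of Math.* **150**, 489–577.

van den Dries, L. and Miller, C. (1996). Geometric categories and o-minimal structures. *Duke Math. J.* **84**, 497–540.

Feragen, A. and Hauberg, S. (2016). Open problem: Kernel methods on manifolds and metric spaces. What is the probability of a positive definite geodesic exponential kernel? In *Conference on Learning Theory*.

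Gimperlein, H., Goffeng, M. and Louca, N. (2022). Semiclassical analysis of a nonlocal boundary value problem related to magnitude. arXiv:2201.11357.

Gneiting, T. (2013). Strictly and non-strictly positive definite functions on spheres. *Bernoulli* **19**, 1327–1349.

Istas, J. (2012). Manifold indexed fractional fields. *ESAIM Probab. Stat.* **16**, 222–276.

Kirchner, K. and Bolin, D. (2022). Necessary and sufficient conditions for asymptotically optimal linear prediction of random fields on compact metric spaces. *Ann. Statist.* **50**, 1038–1065.

Kotake, T. and Narasimhan, M. S. (1962). Regularity theorems for fractional powers of a linear elliptic operator. *Bull. Soc. Math. France* **90**, 449–471.

Lax, P. D. (1954). Symmetrizable linear transformations. *Comm. Pure Appl. Math.* **7**, 633–647.

Lévy, P. (1959). Le mouvement brownien fonction d'un point de la sphère de Riemann. *Rend. Circ. Mat. Palermo* **8**, 297–310.

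Lindgren, F., Rue, H. and Lindström, J. (2011). An explicit link between Gaussian fields and Gaussian Markov random fields: the stochastic partial differential equation approach. *J. R. Stat. Soc. B* **73**, 423–498.

Morozova, E. A. and Chentsov, N. N. (1968). P. Lévy's random fields. *Theory Probab. Appl.* **13**, 153–156.

Ricci, F. and Stein, E. M. (1988). Harmonic analysis on nilpotent groups and singular integrals II. *J. Funct. Anal.* **78**, 56–84.

Sakai, T. (1996). *Riemannian Geometry*. American Mathematical Society.

Seeley, R. T. (1967). Complex powers of an elliptic operator. *Proc. Sympos. Pure Math.* **10**, 288–307.

Smale, S. (1965). An infinite dimensional version of Sard's theorem. *Amer. J. Math.* **87**, 861–866.

Stein, M. L. (1993). A simple condition for asymptotic optimality of linear predictions of random fields. *Statist. Probab. Lett.* **17**, 399–404.

Venet, N. (2016a). On the existence of fractional Brownian fields indexed by manifolds with closed geodesics. arXiv:1612.05984.

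Venet, N. (2016b). Nonexistence of fractional Brownian fields indexed by cylinders. arXiv:1612.05983.

Yomdin, Y. and Comte, G. (2004). *Tame Geometry with Application in Smooth Analysis*. Lecture Notes in Mathematics 1834, Springer.

Zhou, Y. (2026). Distance energies and negative type of flat tori. arXiv:2609.05622.

Zworski, M. (2012). *Semiclassical Analysis*. American Mathematical Society.
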